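\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\cF}{{\cal F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip\par}
\begin{document}
\title{Adiabatic Spectra and Homotopy Invariants\\ of Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the whole spectrum of the Hodge Laplacian in the adiabatic
limit is, up to a bounded factor, a homotopy invariant of a Riemannian
foliation. The factor depends neither on the adiabatic parameter nor on the
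number of the eigenvalue. More generally, a continuous foliated map of
non-zero degree gives a uniform one-sided inequality between the spectra.
This confirms Kordyukov's conjecture that the growth exponents $r_k(\lambda)$
of the eigenvalue counting function yield topological and homotopy
invariants near $\lambda=0$. For non-Riemannian foliations the conclusion
fails: we construct infinitely many homeomorphic real analytic foliations
whose exponents are distinct and are not integers.
\end{abstract}

\noindent{\bf Introduction}
\medskip\par
\noindent Let $M$ be a closed connected $n$-manifold with a smooth foliation
$\cF$ of dimension $p\geq1$ and codimension $q\geq1$. A Riemannian metric $g$
splits $TM$ into $F=T\cF$ and $H=F^\bot$. Write $g=g_F+g_H$ and
\[
g_h=g_F+h^{-2}g_H,\qquad 0<h\leq1 .
\]
We denote by $\lambda^k_1(h)\leq\lambda^k_2(h)\leq\ldots$ the eigenvalues of
the Laplacian of $g_h$ on $k$-forms, repeated according to multiplicity, and
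put
\[
N^k_h(\lambda)=\sharp\{i:\lambda^k_i(h)\leq\lambda\}.
\]
For a Riemannian foliation with a bundle-like metric, Kordyukov \cite{K}
showed that
\begin{equation}\label{weyl}
\lim_{h\to0}h^qN^k_h(\lambda)=\frac{(4\pi)^{-q/2}}{\Gamma(q/2+1)}
\int_{-\infty}^\lambda(\lambda-s)^{q/2}\,dN^k_\cF(s),
\end{equation}
where $N^k_\cF$ is the leafwise spectrum distribution function of the
tangential Laplacian $\Delta_F$ on forms of total degree $k$. The right-hand
side vanishes below the leafwise spectrum, although many eigenvalues may lie
there. To measure their number he introduced the exponents
\begin{equation}\label{rk}
r_k(\lambda)=-\limsup_{h\to0}\frac{\ln N^k_h(\lambda)}{\ln h}
\in\{-\infty\}\cup[0,q].
\end{equation}
He conjectured \cite[Introduction and Section 7]{K} that their behaviour near
$\lambda=0$ gives invariants which do not depend on the metric and which are,
like the Novikov--Shubin numbers, topological or even homotopy invariants.

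Our main result is an inequality for all the eigenvalues, from which the
conjecture follows. A map is called {\it foliated} if it sends each leaf into
a leaf. Objects attached to a second foliated manifold $(M',\cF')$ carry a
prime. When we speak of the degree of $f:M'\to M$, an isomorphism
$f^*o_M\cong o_{M'}$ of the orientation bundles is assumed to be given.

\begin{theorem}\label{main}
Let $(M,\cF)$ and $(M',\cF')$ be Riemannian foliations of the same dimension
and the same codimension on closed connected manifolds, equipped with
arbitrary Riemannian metrics. Suppose that there is a continuous foliated map
$f:M'\to M$ of non-zero degree. Then there is a constant $C$ such that
\begin{equation}\label{dom}
{\lambda'}^k_i(h)\leq C\lambda^k_i(h)\qquad
\mbox{for all } i\geq1,\ 0\leq k\leq n,\ 0<h\leq1 .
\end{equation}
\end{theorem}

Call two foliations {\it homotopy equivalent} if there are continuous foliated
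maps in both directions which are homotopy inverse to each other. We do not
need the homotopies to be foliated.

\begin{theorem}\label{inv}
For homotopy equivalent, in particular for homeomorphic, Riemannian
foliations on closed connected Riemannian manifolds there is $C\geq1$ such that
\[
C^{-1}\lambda^k_i(h)\leq{\lambda'}^k_i(h)\leq C\lambda^k_i(h)
\qquad\mbox{for all } i,k,h .
\]
Consequently $r_k(\lambda/C)\leq r'_k(\lambda)\leq r_k(C\lambda)$ for all
$\lambda>0$, and the numbers $r_k(0+)$ are homotopy invariants.
\end{theorem}

The foliations cannot be allowed to be arbitrary.

\begin{theorem}\label{ex}
There are real analytic two-dimensional foliations $\cF_m$, $m=3,5,7,\ldots$,
on closed six-manifolds, each with a holonomy invariant transverse volume,
which are all homeomorphic and satisfy
\[
r_0(\lambda)=2-\frac1m\qquad\mbox{for all sufficiently small }\lambda>0 .
\]
\end{theorem}

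Adiabatic limits were brought into spectral geometry by Witten \cite{W}; see
\cite{KY} for a survey of the foliated case. Earlier invariance results
concern the two ends of the range of indices in (\ref{dom}).

For a fixed $i$, the order of vanishing of $\lambda^k_i(h)$ is governed by a
spectral sequence. This was proved for fibrations by Mazzeo and Melrose
\cite{MM} (see also \cite{Dai,F}), and for Riemannian foliations by
\'Alvarez L\'opez and Kordyukov \cite{AK2}. The latter authors also remark that
the asymptotics of the individual eigenvalues are smooth homotopy invariants.
The terms $E_j$, $j\geq2$, of the spectral sequence are homotopy invariants by
a theorem of \'Alvarez L\'opez and Masa \cite{AM}, which extends the
topological invariance of basic cohomology \cite{EN}.

For $i$ of order $h^{-q}$, formula (\ref{weyl}) reduces the question to von
Neumann spectra. Here one has the method of Gromov and Shubin \cite{GS} and the
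invariance theorems for leafwise homotopy equivalences \cite{HL,BH}. The
exponents $0<r_k(\lambda)<q$ belong to the range between these two ends, for
which we know of no earlier invariance theorem.

The difficulty is that $f$ may fold or crush the space of leaves. The
pull-back of forms is then not bounded uniformly in $h$, and it may
annihilate their transverse components. We replace it by another operator.
An eigenform with eigenvalue $\lambda\in[h^2,1]$ varies transversally on the
scale $\rho=h/\sqrt\lambda$. We sample it on thin tubes around a net of leaf
closures, and lift each sample to one well-chosen tube in $M'$. In doing so we
replace the transverse differential of $f$ by its orthogonal part. A duality
argument shows that no low-lying spectrum is lost.

The paper is arranged as follows.

In Section~\ref{sob}, we fix Sobolev norms depending on a parameter.

In Section~\ref{geom}, we give a criterion for the existence of small
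eigenvalues and construct a smoothing operator.

In Sections~\ref{maps} and \ref{tubes}, we study foliated maps and integrals
over tubes around leaf closures.

In Section~\ref{proof}, we prove Theorems~\ref{main} and \ref{inv}.

In Section~\ref{leaf}, we draw consequences for the tangential Laplacian, and
Section~\ref{disc} contains the proof of Theorem~\ref{ex} and some remarks.

\section{Sobolev spaces with a parameter}\label{sob}
Here we collect standard estimates which hold for every foliation. Throughout
the paper, $c$ and $C$ are positive constants independent of the parameters
$h,\lambda,\rho,r$. The symbols $\|\cdot\|$, $(\cdot,\cdot)$, $\vol$, $\dist$
and $*$ refer to the fixed metric $g$, as do integrals of functions.

Fix a finite foliated atlas with coordinates $(x,y)\in I^p\times I^q$, and a
subordinate partition of unity $\{\phi_j\}$. For $0<\rho\leq1$ and a section
$u$ of a vector bundle, put
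\[
\|u\|^2_{s,\rho}=\sum_j\sum_{|\alpha|+|\beta|\leq s}
\|\partial_x^\alpha(\rho\partial_y)^\beta(\phi_ju)\|^2 .
\]
A family of differential operators has {\it $\rho$-order} $s$ if in each chart
it is of the form
$\sum_{|\alpha|+|\beta|\leq s}a_{\alpha\beta}\partial_x^\alpha(\rho\partial_y)^\beta$,
with the $a_{\alpha\beta}$ in a bounded subset of $C^\infty$. A first order
tangential operator has $\rho$-order $1$. So does $\rho D$, for any first order
operator $D$.

In each chart $g_\rho$ is uniformly equivalent to $|dx|^2+\rho^{-2}|dy|^2$.
Let $B_\rho(x,R)$ be the ball of radius $R$ for $g_\rho$. For fixed $R$ we have
\begin{equation}\label{ball}
c\rho^q\leq\vol B_\rho(x,R)\leq C\rho^q ,
\end{equation}
and $B_\rho(x,R)$ is covered by a bounded number of balls of any fixed smaller
radius. We write
\[
u^\#_\rho(x)=\sup\{|u(y)|:y\in B_\rho(x,R)\},
\]
where $R\geq1$ is a fixed radius, to be specified in Section~\ref{tubes}. Note
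that $u^\#_r\leq u^\#_\rho$ for $r\leq\rho$.

\begin{proposition}\label{standard}
We have
\begin{equation}\label{max}
\|u^\#_\rho\|\leq C\|u\|_{n,\rho},\qquad
\|(\nabla u)^\#_\rho\|\leq C\rho^{-1}\|u\|_{n+1,\rho}.
\end{equation}
If a family $P$ has $\rho$-order $2$ and principal symbol $|\xi|^2_{g_\rho}$,
then
\begin{equation}\label{gard}
(Pu,u)\geq c\|u\|^2_{1,\rho}-C\|u\|^2,\qquad
|(Pu,v)|\leq C\|u\|_{1,\rho}\|v\|_{1,\rho},
\end{equation}
\begin{equation}\label{ell}
\|u\|_{s+2,\rho}\leq C_s(\|Pu\|_{s,\rho}+\|u\|).
\end{equation}
\end{proposition}
\pf Substitute $y=\rho\tilde y$. The norms become the usual ones, up to a common
factor. The cut-off functions and the coefficients of $P$ have uniformly
bounded derivatives, and $P$ is uniformly strongly elliptic. Thus (\ref{max}) is
the Sobolev inequality summed over unit cubes, and (\ref{gard}), (\ref{ell})
are the G\aa rding inequality and the usual elliptic estimates.\epf

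\section{Geometric operators and small eigenvalues}\label{geom}
Here we prepare the analytic tools. The foliations are arbitrary up to and
including Proposition~\ref{etale}. Forms are real, and they may be twisted by
a flat Euclidean line bundle, such as $o_M$.

A form in $\Lambda^iF^*\otimes\Lambda^jH^*$ has bidegree $(i,j)$, and $j$ is its
transverse degree. Let $\Theta_h$ be multiplication by $h^j$ on such forms. As
in \cite{MM,F,K},
\[
d_h=\Theta_hd\,\Theta_h^{-1}=d_F+hd_H+h^2\theta ,
\]
where $d_F$, $d_H$, $\theta$ have bidegrees $(1,0)$, $(0,1)$, $(-1,2)$, and
$\theta$ has order zero. Let $\delta_h,\delta_F,\delta_H$ be the adjoints of
$d_h,d_F,d_H$. The Laplacian of $g_h$ is conjugate by $\Theta_h$ to
\[
L_h=d_h\delta_h+\delta_hd_h .
\]
This operator has $h$-order $2$ and principal symbol $|\xi|^2_{g_h}$. It
commutes with $*$, and $\|d_h{*u}\|=\|\delta_hu\|$. Let $V^k_h(\lambda)$ be the
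span of its eigenforms of degree $k$ with eigenvalues at most $\lambda$.

Inequality (\ref{dom}) is equivalent to
\begin{equation}\label{domN}
N^k_h(\lambda)\leq {N'}^k_h(C\lambda)\qquad\mbox{for all }\lambda\geq0
\mbox{ and all } k,h .
\end{equation}
We will verify it by the next lemma. It combines the variational principle of
\cite{GS} with the classical use of Poincar\'e duality for maps of non-zero
degree.

\begin{lemma}\label{dual}
Let $V$ be a finite-dimensional normed space and $\lambda\geq0$. Let $A$ and
$B$ be linear maps from $V$ to the $k$-forms and to the $o_{M'}$-valued
$(n-k)$-forms of Sobolev class $H^1$ on $M'$. Suppose that, whenever $\|u\|=1$,
\[
\|Au\|,\|Bu\|\leq C_0,\qquad
\|d_hAu\|,\|d_hBu\|\leq C_0\sqrt\lambda,\qquad
\Big|\int_{M'}Au\wedge Bu\Big|\geq C_0^{-1}.
\]
Then ${N'}^k_h(4C_0^6\lambda)\geq\dim V$.
\end{lemma}
\pf Suppose not. Then for some unit vector $u$ the form $\alpha=Au$ lies in the
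spectral subspace of $L'_h$ for $[\mu,\infty)$, where $\mu>4C_0^6\lambda$. So
does $d_h\alpha$. Put $\beta=*Bu$ and $z=(L'_h)^{-1}\alpha$. The spectral
theorem gives $\|\delta_hz\|\leq\mu^{-1/2}\|\alpha\|$ and
$\|\delta_hd_hz\|\leq\mu^{-1/2}\|d_h\alpha\|$. Therefore
\[
C_0^{-1}\leq|(\alpha,\beta)|
=|(\delta_hz,\delta_h\beta)+(\delta_hd_hz,\beta)|
\leq2C_0^2\sqrt{\lambda/\mu}<C_0^{-1},
\]
which is absurd.\epf

\begin{lemma}\label{large}
If $p=p'$ and $q=q'$, then (\ref{domN}) holds in the range $\lambda\geq1$.
\end{lemma}
\pf By (\ref{gard}), $\|u\|_{1,h}\leq C\sqrt\lambda\|u\|$ on $V^k_h(\lambda)$.
In the coordinates $(x,y/h)$, cover the charts by grids of cubes of side
$c\lambda^{-1/2}$. If $c$ is small, the Poincar\'e inequality shows that
$u\in V^k_h(\lambda)$ is determined by the means of the $\phi_ju$ over these
cubes. Hence $N^k_h(\lambda)\leq Ch^{-q}\lambda^{n/2}$. Bump forms supported in
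disjoint cubes of one chart of $M'$ give
${N'}^k_h(C\mu)\geq ch^{-q}\mu^{n/2}$ for $\mu\geq1$. Take for $\mu$ a large
multiple of $\lambda$.\epf

Let $f:M'\to M$ be smooth and foliated, with $p=p'$ and $q=q'$. Its
differential maps $F'$ to $F$, and so induces a transverse differential
\[
G:H'\longrightarrow f^*H .
\]
Since $f^*$ does not lower the transverse degree, the operator
$f_h^*=\Theta_hf^*\Theta_h^{-1}$ satisfies
\begin{equation}\label{pull}
|f_h^*u|\leq C|u|\circ f,\qquad d_hf_h^*=f_h^*d_h,\qquad
\int_{M'}f_h^*u\wedge f_h^*v=\deg f\int_Mu\wedge v .
\end{equation}
This is enough when $G$ does not degenerate.

\begin{proposition}\label{etale}
If $\deg f\neq0$ and $G$ is invertible everywhere, then (\ref{dom}) holds. In
particular, a change of the metric $g$ changes all the numbers
$\lambda^k_i(h)$ by at most a bounded factor.
\end{proposition}
\pf Let $\lambda\leq1$ and $u\in V^k_h(\lambda)$. By (\ref{ell}) and
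(\ref{max}), each of the forms $v=u,\ *u,\ d_hu,\ d_h{*u}$ satisfies
$\|v^\#_h\|\leq C\|v\|$. The hypothesis on $G$ gives
$\vol f^{-1}(B_h(x,1))\leq Ch^q$. Hence $\|f_h^*v\|\leq C\|v^\#_h\|$, by
(\ref{ball}) and (\ref{pull}). Apply Lemma~\ref{dual} with $Au=f_h^*u$ and
$Bu=f_h^*{*u}$, and use Lemma~\ref{large} for $\lambda\geq1$. The last
assertion, which also follows from \cite{Do}, is the case $f={\rm id}$.\epf

{}From here until the end of Section~\ref{leaf}, the foliations are Riemannian
and the metrics are bundle-like. By Proposition~\ref{etale}, the restriction on
the metrics costs nothing. Thus $\cF$ is given locally by Riemannian
submersions $\pi:V\to T$, whose transition maps are isometries. Functions and
forms which are locally pulled back from $T$ are called basic. Horizontal
lifts of vector fields on $T$ are called projectable. The following
observation is due to \'Alvarez L\'opez and Kordyukov \cite{AK1,AK2}.

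\begin{lemma}\label{anti}
There is an operator $\tilde\delta$ of bidegree $(0,-1)$ such that
$\tilde\delta-\delta_H$ has order zero and
$d_F\tilde\delta+\tilde\delta d_F=0$.
\end{lemma}
\pf For a horizontal field $X$, define $D_X$ on sections $Y$ of $F$ as the
$F$-component of $[X,Y]$. Define it on $H$ by the Levi-Civita connection of
$T$. This is tensorial in $X$ and extends to forms. Put
$\tilde\delta=-\sum\iota_{X_j}D_{X_j}$, where $X_1,\ldots,X_q$ is an
orthonormal frame of $H$. This operator has the principal symbol of $\delta_H$.

Locally the $X_j$ may be taken projectable. Every form is locally a sum of
products $\alpha\wedge\omega$, with $\alpha$ a section of $\Lambda F^*$ and
$\omega$ basic, and $d_F(\alpha\wedge\omega)=d_F\alpha\wedge\omega$. On
$\alpha$, the operator $D_{X_j}$ is the Lie derivative along a flow which
preserves $\cF$. Both $D_{X_j}\omega$ and $\iota_{X_j}\omega$ are basic. Hence
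$d_F$ commutes with $D_{X_j}$ and anticommutes with $\iota_{X_j}$.\epf

\begin{proposition}\label{smooth}
Let $0\leq\lambda\leq1$ and $\rho=\min(1,h/\sqrt\lambda)$. There are linear
maps $u\mapsto v$ and $u\mapsto w$, from $V^k_h(\lambda)$ to the smooth
$k$-forms and to the smooth $o_M$-valued $(n-k)$-forms, such that for
$\|u\|=1$
\begin{equation}\label{vw}
\|v\|_{n+1,\rho}+\|w\|_{n+1,\rho}\leq C,\qquad
\|d_hv\|_{n,\rho}+\|d_hw\|_{n,\rho}\leq C\sqrt\lambda,
\end{equation}
\begin{equation}\label{pair}
\int_Mv\wedge w\geq\frac34 .
\end{equation}
\end{proposition}
\pf Note that $h\leq\rho\leq1$. Put $K=\delta_F+\rho^2h^{-1}\tilde\delta$ and
$P=d_hK+Kd_h$. Then $P$ commutes with $d_h$. The term containing $h^{-1}$
vanishes by Lemma~\ref{anti}. So, with braces for anticommutators,
\[
P=\Delta_F+\rho^2\{d_H,\tilde\delta\}+h\{d_H,\delta_F\}
+h^2\{\theta,\delta_F\}+\rho^2h\{\theta,\tilde\delta\},
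\]
where $\Delta_F=\{d_F,\delta_F\}$. The last three anticommutators have order at
most one. Thus $P$ has $\rho$-order $2$ and principal symbol
$|\xi|^2_{g_\rho}$, and Proposition~\ref{standard} applies to it.

Both $\|Ku\|$ and $\|K^*u\|$ are at most $C\rho h^{-1}\|u\|_{1,\rho}$. For a
unit vector $u\in V^k_h(\lambda)$ we get
\[
(Pu,u)=(Ku,\delta_hu)+(d_hu,K^*u)
\leq C\rho h^{-1}\sqrt\lambda\,\|u\|_{1,\rho}\leq C\|u\|_{1,\rho}.
\]
By (\ref{gard}), $\|u\|_{1,\rho}\leq C$. Hence also $\|{*u}\|_{1,\rho}\leq C$.

For small $t>0$, (\ref{gard}) shows that $E=(1+tP)^{-1}$ exists, that
$\|E\|\leq2$, and that $\|E^*z\|_{1,\rho}\leq Ct^{-1/2}\|z\|$. Since
$(u-Eu,z)=t(Pu,E^*z)$, we obtain $\|u-Eu\|\leq C\sqrt t$, and likewise for
$*u$. Put $v=E^nu$ and $w=E^n{*u}$. As $\int u\wedge*u=1$, we can fix $t$,
independently of $h$ and $\lambda$, so that (\ref{pair}) holds. By (\ref{ell}),
$\|E^nz\|_{2n,\rho}\leq C\|z\|$. This gives (\ref{vw}), because $E$ commutes
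with $d_h$.\epf

\section{Foliated maps of non-zero degree}\label{maps}
Here we show that a foliated map of non-zero degree has non-zero leafwise
degree everywhere. We then find tubes on which its transverse differential is
under control.

We recall a property of bundle-like metrics \cite{Mo}: the distance to a leaf
is a basic function. It follows that the leaf closures partition $M$ and are
equidistant. For a leaf closure $Z$, the tube
\[
Z[r]=\{x:\dist(x,Z)<r\}
\]
is the union of the leaves which meet the $r$-ball around any given point of
$Z$. Each of its points is joined to $Z$ by a horizontal geodesic of length
less than $r$. The Vitali covering lemma gives $\vol Z[2r]\leq C\vol Z[r]$.

We also use the leafwise Hodge decomposition of \cite{AK1}:
\begin{equation}\label{hodge}
C^\infty(M,\Lambda T^*M)=\ker\Delta_F\oplus\overline{{\rm im}\,d_F}
\oplus\overline{{\rm im}\,\delta_F}.
\end{equation}
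Here the closures are taken in the $C^\infty$ topology,
$\ker\Delta_F=\ker d_F\cap\ker\delta_F$, and the decomposition respects
bidegrees. For twisted forms it follows by passing to a double covering. In
particular, a smooth function $\phi$ has a smooth basic component $\bar\phi$,
and
\begin{equation}\label{orth}
\int_Mb\,\phi=\int_Mb\,\bar\phi\qquad\mbox{for every basic }b\in L^1(M).
\end{equation}
For integrable functions, ``basic'' means that $d_Fb=0$ in the sense of
distributions.

The next lemma is contained in \cite{AM}. We include a short proof, which uses
the centre of mass of \cite{GK}. The dimensions are arbitrary in it.

\begin{lemma}\label{approx}
A continuous foliated map $f:M'\to M$ is homotopic to a smooth foliated map.
\end{lemma}
\pf Locally $f$ induces a continuous map $\tilde f:T'\to T$. Fix a smooth
$\vartheta\geq0$ with compact support, equal to $1$ near $0$. For small
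$\varepsilon$, let $\tilde f_\varepsilon(y)$ be the centre of mass of the image
under $\tilde f$ of the measure
$\vartheta(\dist(y,\cdot)/\varepsilon)\vol_{T'}$. This map is smooth, is close to
$\tilde f$, and is compatible with isometric changes of charts. Take a smooth
map $f_1:M'\to M$ close to $f$. Put $f_2(x)=\exp_{f_1(x)}\xi$, where $\xi$ is the
small horizontal vector such that
$\pi(\exp\xi)=\tilde f_\varepsilon(\pi'x)$. Then $f_2$ is well defined, smooth,
foliated and uniformly close to $f$.\epf

Assume now that $f$ is smooth and foliated, $p=p'$, $q=q'$ and $\deg f\neq0$.
Its Jacobian factors as $J=J_FJ_H$, where $J_F=\det(df|_{F'})$ and
$J_H=\det G$. Both factors are sections of the flat line bundle
\[
o=o_{F'}\otimes f^*o_F\cong o_{H'}\otimes f^*o_H .
\]
Locally $G$ is the differential of $\tilde f:T'\to T$, so $J_H$ is basic. Let
$a$ be the basic component of $J_F$. It is the average leafwise degree of $f$.

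\begin{lemma}\label{degree}
The section $a$ vanishes nowhere.
\end{lemma}
\pf Let $\chi$ and $\nu$ be the leafwise and the transverse volume forms, of
bidegrees $(p,0)$ and $(0,q)$. A form of leafwise degree $p$ lies in
$\ker\Delta_F$ exactly when its Hodge dual is basic. So (\ref{hodge}) gives
\[
d_H\chi=\kappa\wedge\chi+\lim_jd_F\beta_j ,
\]
where $\kappa$ is a basic $1$-form and the $\beta_j$ have bidegree $(p-1,1)$.
Thus $d(\chi-\beta_j)\to\kappa\wedge\chi$ modulo forms of transverse degree at
least $2$.

Let $X$ be a projectable field on $M'$ with coefficients in $o$. Its transverse
divergence $\Div_TX$ is basic, and $d\iota_X\nu'=(\Div_TX)\nu'$. Apply the Stokes
formula to $\iota_X\nu'\wedge f^*(\chi-\beta_j)$. All terms of transverse degree
greater than $q$ vanish, so in the limit
\[
\int_{M'}\big(\Div_TX+(f^*\kappa)(X)\big)J_F=0 .
\]
The bracket is basic, and we may replace $J_F$ by $a$. The same identity, for
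the identity map of $M'$ and the field $aX$, reads
\[
\int_{M'}\big(Xa+a\Div_TX+a\kappa'(X)\big)=0 .
\]
Hence $\int_{M'}\omega(X)=0$ for the basic form
$\omega=da+a(\kappa'-f^*\kappa)$. Choosing $X$ dual to $\omega$, we get
$\omega=0$. Along any path this is a linear differential equation for $a$. So
either $a$ has no zeros or $a\equiv0$. The second case is excluded by
\[
\int_{M'}aJ_H=\int_{M'}J=\deg f\cdot\vol M\neq0 .
\]
\epf

The open set ${\cal O}=\{J_H\neq0\}$ is a union of leaf closures. On it we define
\[
U=G(G^*G)^{-1/2},\qquad \tau=df|_{F'}\oplus U:TM'\to f^*TM,\qquad
\sigma={\rm sign}(aJ_H).
\]
The function $\sigma$ is locally constant. The isometry $U$ depends locally only
on the transverse variables, so $\tau^*$ takes basic forms to basic forms. On
leafwise forms, $\tau^*$ is the pull-back along the leaves. Therefore
\begin{equation}\label{tau}
d_F\tau^*=\tau^*d_F,\qquad \tau^*\vol_M=|J_H|^{-1}J\vol_{M'} .
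\end{equation}

\begin{lemma}\label{push}
Let $\psi\geq0$ be a Lipschitz basic function supported in ${\cal O}$. There is a
basic function $b\in L^1(M)$, supported in $f(\supp\psi)$, such that for all
$\phi\in C^\infty(M)$
\[
\int_{M'}\sigma\psi\,\tau^*(\phi\vol_M)=\int_Mb\phi,\qquad
\int_Mb=\int_{M'}\psi|a|,\qquad \int_M|b|\leq C\int_{M'}\psi .
\]
Moreover, $f$ maps each leaf closure $Z'\subset{\cal O}$ onto a leaf closure.
\end{lemma}
\pf Put $\psi_1=\sigma\psi/|J_H|$. The first integral is
$\int\psi_1f^*(\phi\vol_M)$. By the area formula it equals $\int b\phi$, where
$b(x)=\sum_{f(x')=x}\psi_1(x')\,{\rm sign}J(x')$, and
$\int|b|\leq\int\psi|J_F|$. By (\ref{orth}),
$\int b=\int\psi_1J_HJ_F=\int\psi_1J_Ha=\int\psi|a|$. For any $o_F$-valued
$(p-1)$-form $\beta$,
\[
\int_Mb\,d(\beta\wedge\nu)=-\int_{M'}d\psi_1\wedge f^*\beta\wedge f^*\nu=0,
\]
because $d\psi_1\wedge f^*\nu$ has transverse degree $q+1$. This says that $b$
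is basic.

Let $Z$ be the leaf closure which contains $f(Z')$. Take $\psi\neq0$ supported
in $Z'[s]$. By Lemma~\ref{degree}, $b\neq0$. The support of $b$ is closed and
saturated, so $f(Z'[s])$ contains a leaf closure, at distance at most $Cs$ from
$Z$. Hence every point of $Z$ is within $Cs$ of $f(Z')$. Let $s\to0$.\epf

The derivative of $U$ is in general unbounded on ${\cal O}$. The next
proposition shows that it has the right size on sufficiently many tubes,
however degenerate $f$ may be.

\begin{proposition}\label{good}
There are $r_0,c_0,C>0$ with the following property. For every $r\leq r_0$ and
every leaf closure $Z^0\subset M$ there is a leaf closure $Z'\subset M'$ such that
\[
Z'[c_0r]\subset{\cal O},\qquad f(Z'[c_0r])\subset Z^0[r/10],\qquad
|\nabla U|\leq C/r\ \mbox{ on }Z'[c_0r].
\]
Here $\nabla$ is defined by the transverse Levi-Civita connections.
\end{proposition}
\pf The map $f$ is surjective. So the integral of $|J|$ over
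$f^{-1}(Z^0[r/20])$ is at least $\vol Z^0[r/20]\geq cr^n$, and this set contains a
point $x_0$ with $|J_H(x_0)|\geq cr^n$. Put $G_j=\Lambda^jG$, $1\leq j\leq q$.
As $G$ is bounded, $|G_j(x_0)|\geq cr^n$ for all $j$. Let $D$ be a coordinate
ball of radius $cr$ around $x_0$ such that $f(D)\subset Z^0[r/10]$.

In orthonormal frames, let $Q_j$ be the Taylor polynomial of $G_j$ of degree $n$
at $x_0$, and let $m_j=\sup_D|Q_j|\geq cr^n$. On $D$ we have
\[
|G_j-Q_j|\leq Cr^{n+1}\leq Crm_j,\qquad |\partial(G_j-Q_j)|\leq Cm_j .
\]
After $D$ is rescaled to the unit ball, the polynomials $Q_j/m_j$ range over a
compact set of non-zero polynomials. Hence $|\partial Q_j|\leq Cm_j/r$ on $D$,
and $\prod_j(|Q_j|/m_j)\geq c$ at some point $x_1$ of the concentric ball of half
the radius. Each factor is at most $1$, so each is at least $c$ at $x_1$. For
small $r_0$ and $c_0\leq1$ it follows that, on the $c_0r$-ball around $x_1$,
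\begin{equation}\label{minors}
G_j\neq0,\qquad|\nabla G_j|\leq Cr^{-1}|G_j|,\qquad 1\leq j\leq q .
\end{equation}
In particular, this ball lies in ${\cal O}$.

At a point of this ball, choose orthonormal bases in which $G$ is diagonal, with
entries $s_1\geq\ldots\geq s_q>0$. Denote a covariant derivative in a unit
direction by a dot. The matrix $\dot U$ is skew, and differentiation of
$G=U(G^*G)^{1/2}$ gives
\[
\dot U_{ij}=\frac{\dot G_{ij}-\dot G_{ji}}{s_i+s_j}.
\]
Let $i<j$. The minor of $G$ with rows $1,\ldots,i$ and columns $1,\ldots,i-1,j$
has derivative $s_1\cdots s_{i-1}\dot G_{ij}$. Since $|G_i|\leq Cs_1\cdots s_i$,
(\ref{minors}) gives $|\dot G_{ij}|\leq Cs_i/r$. The transposed minor gives the
same bound for $\dot G_{ji}$. Thus $|\nabla U|\leq C/r$ on the ball.

Let $Z'$ be the leaf closure through $x_1$. The functions $|J_H|$, $|\nabla U|$
and $\dist(f(\cdot),Z^0)$ are basic, so all three assertions pass from the ball
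to $Z'[c_0r]$.\epf

\section{Integrals over thin tubes}\label{tubes}
Here we prove two sampling estimates. Their constants do not depend on the
leaf closure, although the dimension and the geometry of leaf closures vary.

Let $f:M'\to M$ be smooth and foliated. It is Lipschitz from $g'_r$ to $g_r$,
with a constant $\ell\geq1$ independent of $r\in(0,1]$. In the definition of
$u^\#_r$ we take any fixed $R\geq2\ell+1$. In this section $r$ is sufficiently
small, $Z\subset M$ is a leaf closure, and $W$ is a Borel set with
\begin{equation}\label{W}
Z[r/3]\subset W\subset Z[2r].
\end{equation}

\begin{proposition}\label{equi}
Let $Z'$ be a leaf closure with $f(Z')=Z$. Let $\psi\geq0$ be a bounded Borel
function, constant on leaves and vanishing outside $Z'[2r]$. Then for every
continuous $\phi\geq0$ on $M$
\[
\int_{M'}\psi\cdot(\phi\circ f)\leq
\frac{C}{\vol W}\int_{M'}\psi\ \int_W\phi^\#_r .
\]
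\end{proposition}
\pf Let $\mu$ be the image of $\psi\vol_{M'}$ under $f$. We first show that $\mu$
is evenly spread along $Z$.

Choose finite atlases of product charts $\pi':V'\to T'$ and $\pi:V\to T$, and a
number $0<R_0<1/2$, so that the $2R_0$-neighbourhood of each $f(V')$ lies in some
$V$. Let $\eta$ be small compared with a Lebesgue number of the first atlas. For
$x'\in M'$, take such charts with $V'$ containing the $2\eta$-ball around $x'$,
and put
\[
\omega(x')=\int_{\Sigma(x')}\psi\,\vol_{T'},
\]
where $\Sigma(x')$ is the set of all $y\in T'$ with
\[
\dist(y,\pi'x')<\eta,\qquad \dist(\tilde fy,\tilde f\pi'x')<(3\ell+1)r .
\]
The transition maps are isometries, so $\omega(x')$ does not depend on the
charts. In a given chart it depends only on $\pi'x'$. Hence $\omega$ is constant
on leaves. Let $\omega_0$ be its value on a leaf $L'\subset Z'$. This leaf is
dense in $Z'$.

We claim that
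\begin{equation}\label{up}
\mu(B_r(x,R_0))\leq C\omega_0,\qquad x\in M .
\end{equation}
Cover $M'$, once and for all, by finitely many sets $D$ of diameter less than
$\eta/2$. Suppose that $D_x=D\cap f^{-1}(B_r(x,R_0))$ contains a point $y'$ with
$\psi(y')\neq0$. Choose $x'\in L'$ with $\dist(x',y')<3r<\eta/2$. For each
$y''\in D_x$, the distance in $T$ between $\pi fy''$ and $\pi fx'$ is at most
$2R_0r+3\ell r$. Thus $\pi'(D_x)\subset\Sigma(x')$, and
$\int_{D_x}\psi\leq C\omega_0$. Summation over $D$ gives (\ref{up}).

Conversely, let $x'\in L'$. The integral of $\psi$ over
${\pi'}^{-1}\Sigma(x')$ is at least $c\omega_0$, and $f$ maps this set into
$B_r(f(x'),R_1)$ for a fixed $R_1$. Since $f(L')$ is dense in $Z$, we get
$\mu(B_r(x,R_1+3))\geq c\omega_0$ for all $x\in W$. Integration over $W$ and
(\ref{ball}) give
\begin{equation}\label{low}
\omega_0\vol W\leq Cr^q\mu(M).
\end{equation}

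Finally, each $y\in\supp\mu$ is at $g_r$-distance at most $2\ell$ from a point
$z\in Z$, and $B_r(z,1/3)\subset Z[r/3]\subset W$. Therefore
\[
\phi(y)\leq Cr^{-q}\int_{W\cap B_r(y,R)}\phi^\#_r .
\]
Integrate this against $\mu$. By (\ref{up}), $\mu(B_r(x,R))\leq C\omega_0$, so
$\int\phi\,d\mu\leq Cr^{-q}\omega_0\int_W\phi^\#_r$. It remains to use
(\ref{low}).\epf

\begin{proposition}\label{osc}
Let $b\in L^1(M)$ be basic, vanish outside $Z[2r]$, and have integral zero. Then
for every $\phi\in C^\infty(M)$
\[
\Big|\int_Mb\phi\Big|\leq
\frac{Cr}{\vol W}\int_M|b|\ \int_W(|\phi|+|d\phi|)^\#_r .
\]
\end{proposition}
\pf Let $\psi\geq0$ be a Lipschitz basic function. Consider the projectable field
$X=\psi(|d\bar\phi|^2+\varepsilon)^{-1/2}\,{\rm grad}\,\bar\phi$. Its divergence
differs from the basic function $\Div_TX$ by a mean curvature term, which is
bounded by $C\psi$. So (\ref{orth}) gives
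\[
\int X\bar\phi=\int X\phi+\int(\phi-\bar\phi)\Div X
\leq\int\psi|d\phi|+C\int\psi|\phi-\bar\phi| .
\]
Also $\int\psi|\bar\phi|=\int\psi\,{\rm sign}(\bar\phi)\phi\leq\int\psi|\phi|$.
Letting $\varepsilon\to0$, we obtain
\[
\int\psi|d\bar\phi|\leq C\int\psi(|\phi|+|d\phi|).
\]
Estimate the right-hand side by Proposition~\ref{equi} for the identity map of
$M$. Then let $\psi$ concentrate at an arbitrary leaf closure in $Z[2r]$. As
$|d\bar\phi|$ is continuous and basic, this gives
\[
\sup_{Z[2r]}|d\bar\phi|\leq\frac C{\vol W}\int_W(|\phi|+|d\phi|)^\#_r .
\]
The function $\bar\phi$ has a constant value $\phi_0$ on $Z$. On $Z[2r]$ it
differs from $\phi_0$ by at most $2r$ times this supremum. Since
$\int b\phi=\int b(\bar\phi-\phi_0)$, the proposition follows.\epf

\section{Proof of Theorems~\protect\ref{main} and \protect\ref{inv}}\label{proof}
In this section we assemble the comparison maps. By Proposition~\ref{etale} and
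Lemma~\ref{approx}, we may assume that the metrics are bundle-like and that $f$
is smooth. By Lemma~\ref{large}, it suffices to prove (\ref{domN}) for
$0\leq\lambda\leq1$. We apply Lemma~\ref{dual} to $V=V^k_h(\lambda)$. Let
$u\in V$ be a unit vector, and let $v,w,\rho$ be as in
Proposition~\ref{smooth}.
\medskip\par
\noindent{\bf The case $\lambda\leq h^2$.} Here $\rho=1$. By (\ref{vw}) and the
Sobolev inequality, $v$ and $w$ are bounded pointwise by $C$, while $d_hv$ and
$d_hw$ are bounded pointwise by $C\sqrt\lambda$. In view of (\ref{pull}) and
(\ref{pair}), the maps $Au=f_h^*v$ and $Bu=f_h^*w$ satisfy the hypotheses of
Lemma~\ref{dual}.
\medskip\par
\noindent{\bf The case $h^2<\lambda\leq1$.} Here $h/\rho=\sqrt\lambda$. Put
$r=\varepsilon\rho$, where the small number $\varepsilon$ will be fixed below.
The constants $C$ do not depend on $\varepsilon$.

Choose a maximal family of leaf closures $Z^0_\alpha\subset M$ with mutual
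distances at least $r$. Assign each point to the nearest $Z^0_\alpha$, taking the
least index in case of a tie. This partitions $M$ into finitely many saturated
Borel sets $W_\alpha$ with
\[
Z^0_\alpha[r/2]\subset W_\alpha\subset Z^0_\alpha[r].
\]
Proposition~\ref{good} provides leaf closures $Z'_\alpha\subset M'$. The tubes
$Z'_\alpha[c_0r]$ are disjoint, because their images are. By Lemma~\ref{push},
$Z_\alpha=f(Z'_\alpha)$ is a leaf closure. It lies in $Z^0_\alpha[r/10]$, so the
pair $Z_\alpha,W_\alpha$ satisfies (\ref{W}).

Define Lipschitz basic functions on $M'$ by
\[
\psi_\alpha=\gamma_\alpha\max\Big(0,\,1-\frac{2\dist(\cdot,Z'_\alpha)}{c_0r}\Big),
\]
where the constants $\gamma_\alpha>0$ are determined by
\begin{equation}\label{norm}
\int_{M'}\psi_\alpha^2|a|=\vol W_\alpha .
\end{equation}
Let $\hat\psi_\alpha$ equal $\gamma_\alpha$ on $Z'_\alpha[c_0r]$ and $0$
elsewhere, and let $\hat\psi=\sum\hat\psi_\alpha$. We have $|a|\geq c$ by
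Lemma~\ref{degree}. Together with the doubling of tube volumes, this gives
$\int\hat\psi_\alpha^2\leq C\vol W_\alpha$. Apply Proposition~\ref{equi} to each
$\hat\psi_\alpha^2$ and sum over $\alpha$. For any continuous section $z$ over
$M$ we get
\begin{equation}\label{carl}
\|\hat\psi\cdot(|z|\circ f)\|\leq C\|z^\#_r\|\leq C\|z^\#_\rho\| .
\end{equation}
Now set
\[
Au=\sum_\alpha\psi_\alpha\,\tau^*v,\qquad
Bu=\sum_\alpha\sigma\psi_\alpha\,\tau^*w .
\]
These are Lipschitz forms which depend linearly on $u$. We check the three
hypotheses of Lemma~\ref{dual}.

First, $\tau$ is bounded. So $\|Au\|\leq C$ and $\|Bu\|\leq C$, by (\ref{carl}),
(\ref{max}) and (\ref{vw}).

Second, on the tubes we have $|\nabla\tau|\leq C/r$ and
$|d\psi_\alpha|\leq C\hat\psi_\alpha/r$. Since $d_F\psi_\alpha=0$, (\ref{tau}) gives
\[
|d_hAu|\leq C\hat\psi\cdot\big(|d_Fv|+hr^{-1}|v|+h|\nabla v|\big)\circ f .
\]
Moreover,
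\[
\|d_Fv\|_{n,\rho}\leq\|d_hv\|_{n,\rho}+Ch\rho^{-1}\|v\|_{n+1,\rho}
\leq C\sqrt\lambda .
\]
Hence (\ref{carl}), (\ref{max}) and (\ref{vw}) yield
$\|d_hAu\|\leq C\varepsilon^{-1}\sqrt\lambda$. The same bound holds for $Bu$,
because $\sigma$ is locally constant.

Third, write $v\wedge w=\phi\vol_M$. Let $b_\alpha$ be the function which
Lemma~\ref{push} associates with $\psi_\alpha^2$. As the tubes are disjoint,
\[
\int_{M'}Au\wedge Bu-\int_Mv\wedge w
=\sum_\alpha\int_M(b_\alpha-1_{W_\alpha})\,\phi .
\]
The function $b_\alpha-1_{W_\alpha}$ is basic and vanishes outside
$Z_\alpha[2r]$. By (\ref{norm}), its integral is zero and its $L^1$ norm is at
most $C\vol W_\alpha$. By Proposition~\ref{osc}, the absolute value of the sum is
at most
\[
Cr\int_M(|\phi|+|d\phi|)^\#_\rho
\leq Cr\rho^{-1}\|v\|_{n+1,\rho}\|w\|_{n+1,\rho}\leq C\varepsilon .
\]
Here we used the Leibniz rule, the Cauchy--Schwarz inequality and (\ref{max}).
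Fix $\varepsilon$ so that $C\varepsilon\leq1/4$. By (\ref{pair}),
$\int Au\wedge Bu\geq1/2$.

Thus Lemma~\ref{dual} applies with a constant $C_0$ independent of $h$ and
$\lambda$. This proves (\ref{domN}), and with it Theorem~\ref{main}.\epf

\noindent{\bf Proof of Theorem~\ref{inv}.} Homotopy equivalent closed manifolds
have the same dimension. A homotopy equivalence between them preserves the
orientation character and has degree $\pm1$. By Lemma~\ref{approx}, both
foliated maps may be taken smooth. By Sard's theorem, each has an invertible
differential at some point. Hence $p'\leq p$ and $p\leq p'$. Apply
Theorem~\ref{main} in both directions. The assertion about $r_k$ follows from
(\ref{domN}) and (\ref{rk}).\epf

\section{Consequences for the tangential Laplacian}\label{leaf}
Here we pass to the limit $h\to0$ in (\ref{dom}), both for fixed $i$ and for $i$
of order $h^{-q}$. Let
\[
\mu^k_i=\inf_{\dim E=i}\ \sup_{u\in E,\ \|u\|=1}(\Delta_Fu,u),
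\]
where $E$ runs over spaces of smooth $k$-forms. These are the min-max values of
the essentially self-adjoint operator $\Delta_F$ in $L^2(M,\Lambda^kT^*M)$.

\begin{proposition}\label{limit}
We have $\lim_{h\to0}\lambda^k_i(h)=\mu^k_i$ for all $i$ and $k$.
\end{proposition}
\pf On smooth forms $L_h\to\Delta_F$, so $\limsup\lambda^k_i(h)\leq\mu^k_i$. Put
$D_F=d_F+\delta_F$, $D_H=d_H+\delta_H$ and $Q=\delta_H-\tilde\delta$. For a
$k$-form $u$, Lemma~\ref{anti} gives
\[
|(D_Fu,D_Hu)|=|((Qd_F+d_FQ)u,u)|\leq C\|u\|\,\|D_Fu\| .
\]
Therefore
$\|D_Fu\|\leq\|(D_F+hD_H)u\|+Ch\|u\|\leq(L_hu,u)^{1/2}+Ch\|u\|$. By the min-max
principle, $(\mu^k_i)^{1/2}\leq\lambda^k_i(h)^{1/2}+Ch$.\epf

For $i=1$ this elementary fact answers a question raised in
\cite[Section 6]{K}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{main}, with bundle-like metrics, there is
$C$ such that for all $i,k$ and $\lambda>0$
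\[
r_k(\lambda)\leq r'_k(C\lambda),\qquad
{\mu'}^k_i\leq C\mu^k_i,\qquad
N^k_\cF(\lambda)\leq CN^k_{\cF'}(C\lambda).
\]
In particular, the following are homotopy invariants of a Riemannian foliation:
\begin{enumerate}
\item whether $0$ belongs to the essential spectrum of $\Delta_F$ in
$L^2(M,\Lambda^kT^*M)$;
\item the exponent $\liminf_{\lambda\to0}\ln N^k_\cF(\lambda)/\ln\lambda$ of
Novikov--Shubin type.
\end{enumerate}
\end{corollary}
\pf The first inequality follows from (\ref{domN}), and the second from
(\ref{dom}) and Proposition~\ref{limit}. For the third, multiply
$N^k_h(2\lambda)\leq{N'}^k_h(2C\lambda)$ by $h^q$ and use (\ref{weyl}). This gives
\[
\lambda^{q/2}N^k_\cF(\lambda)\leq(2C\lambda)^{q/2}N^k_{\cF'}(2C\lambda).
\]
Finally, $0$ is in the essential spectrum exactly when all the $\mu^k_i$
vanish.\epf

\section{Some remarks on the main inequality}\label{disc}
In this section we show that Theorems~\ref{main} and \ref{inv} do not extend to
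general foliations.
\medskip\par
\noindent{\bf Example.} Let $\Gamma$ be the free group on
$\gamma_1,\gamma_2,\gamma_3$. Let $\tilde X$ be a connected normal covering, with
group $\Gamma$, of a closed orientable surface of genus $3$. Put
${\mathbb T}={\mathbb R}/2\pi{\mathbb Z}$ and
$Y={\mathbb T}^2\times{\mathbb T}\times{\mathbb T}$, with coordinates $(x,y,t)$.
Let $\gamma_1$ and $\gamma_2$ fix $y,t$ and act on $x$ by the matrices
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
For an odd $m\geq3$, let
\[
\gamma_3(x,y,t)=(x,\ y+\sin^mt\,\cos x_1,\ t).
\]
This action is real analytic and preserves volume. Let $\cF_m$ be its suspension
foliation on $M_m=(\tilde X\times Y)/\Gamma$.
\medskip\par
\noindent{\bf Proof of Theorem~\ref{ex}.} As $m$ is odd, there is a homeomorphism
$s$ of ${\mathbb T}$ with $\sin s(t)=\sin^mt$. It conjugates the action to the one
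with $m=1$. So the foliations $\cF_m$ are all homeomorphic. We show that, for
small fixed $\lambda>0$ and for $h\to0$,
\begin{equation}\label{count}
c_\lambda h^{-2+1/m}\leq N^0_h(\lambda)\leq Ch^{-2+1/m}.
\end{equation}

We regard functions on $M_m$, which may be complex here, as $\Gamma$-invariant
functions on $\tilde X\times Y$. The form $(L_hu,u)$ is uniformly equivalent to
$\|d_Fu\|^2+h^2\|du\|^2$. Fix a compact connected smooth domain
$D\subset\tilde X$ which contains a fundamental domain, a disc $D_0$, and the
discs $\gamma_iD_0$.

{\it Upper bound.} Let $u\in V^0_h(\lambda)$ and $\|u\|=1$. Let $v$ be the
function on $Y$ obtained by averaging $u$ over $D$. By the Poincar\'e inequality,
$\|u-v\|_{L^2(D\times Y)}\leq C\sqrt\lambda$. Comparing $u$ on $D_0\times Y$ and
on $\gamma_iD_0\times Y$, we get $\|v\circ\gamma_i-v\|\leq C\sqrt\lambda$.

Let $w(y,t)$ be the mean of $v$ over $x$. The two matrices generate a free group,
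which acts on the non-zero characters of ${\mathbb T}^2$ with cyclic stabilizers.
Its representation on functions of mean zero is therefore weakly contained in
the regular one, and has no almost invariant vectors. It follows that
$\|v-w\|\leq C\sqrt\lambda$. So, for small $\lambda$, the map $u\mapsto w$ is
injective, and
\begin{equation}\label{eff}
{\cal Q}(w):=\|w\circ\gamma_3-w\|^2+h^2\|dw\|^2\leq C\lambda\|w\|^2 .
\end{equation}
Write $w=\sum_jw_j(t)e^{ijy}$. Up to a constant factor,
\[
{\cal Q}(w)=\sum_j\int_{\mathbb T}
\Big(\big(\Phi(j\sin^mt)+h^2j^2\big)|w_j|^2+h^2|w_j'|^2\Big)\,dt ,
\]
where $\Phi(\xi)$ is the mean of $|e^{i\xi\cos x_1}-1|^2$ over $x_1$. The function
$\Phi$ is positive for $\xi\neq0$ and tends to $2$ at infinity. So $\Phi\geq c$
for $|\xi|\geq1$.

Divide ${\mathbb T}$ into arcs of length between $h/2$ and $h$. For each
$|j|\leq1/h$, require $w_j$ to have mean zero on every arc which meets the set
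$\{|j\sin^mt|\leq1\}$. Under these conditions the Poincar\'e inequality gives
${\cal Q}(w)\geq c\|w\|^2$. For small $\lambda$ and $w\neq0$ this contradicts
(\ref{eff}). Hence $N^0_h(\lambda)$ is at most the number of conditions, which is
bounded by
\[
C\sum_{|j|\leq1/h}\big(1+h^{-1}(1+|j|)^{-1/m}\big)\leq Ch^{-2+1/m}.
\]

{\it Lower bound.} Fix a small $\varepsilon>0$. Consider the span of the
functions $e^{ijy}\varphi(t)$, where $|j|\leq\varepsilon/h$ and $\varphi$ is a
Dirichlet eigenfunction of the interval $|t|\leq h^{1/m}$ with eigenvalue at most
$\varepsilon^2/h^2$, extended by zero. For small $h$ its dimension is at least
$c\varepsilon^2h^{-2+1/m}$. Its elements satisfy
$h\|dw\|\leq2\varepsilon\|w\|$.

Choose $\vartheta\in C^\infty_c(\tilde X)$ with
$\sum_\gamma\vartheta(\gamma z)=1$, and put
\[
u(z,\cdot)=\sum_{\gamma\in\Gamma}\vartheta(\gamma z)\,w\circ\gamma .
\]
This function is $\Gamma$-invariant. For $z\in D$ only a fixed finite set of
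$\gamma$ contributes. Each of them preserves $t$ and shifts $y$ by an amount which
is independent of $y$ and at most $C|\sin t|^m$. On the support of $w$ this is at
most $Ch$, so $\|w\circ\gamma-w\|\leq C\varepsilon\|w\|$. Since
$u-w=\sum_\gamma\vartheta(\gamma z)(w\circ\gamma-w)$, we obtain
\[
\|u\|\geq c\|w\|,\qquad\|d_Fu\|+h\|du\|\leq C\varepsilon\|w\| .
\]
If $C\varepsilon^2\leq\lambda$, the min-max principle gives the lower bound in
(\ref{count}).\epf

\noindent{\bf Remarks.}\ (1)\ For arbitrary foliations, Proposition~\ref{etale}
shows that the numbers $r_k(0+)$ are independent of the metric and invariant
under diffeomorphisms. The foliations $\cF_m$ are therefore pairwise
non-diffeomorphic.
\medskip\par
\noindent(2)\ Exponents strictly between $0$ and $q$ also occur for Riemannian
foliations. In the property (T) example of \cite[Section 6]{K}, zero is a simple
isolated eigenvalue of $\Delta_F$ on functions. Take the product of that example
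with a fibration over a $j$-dimensional base, $j\geq1$. Separation of variables
gives $r_0(\lambda)=j$ for small $\lambda>0$.
\medskip\par
\noindent(3)\ It was also suggested in \cite{K} that, for a Riemannian foliation,
$r_k(\lambda)$ takes its values in the dimension spectrum of the leaf space. The
fractional values in Theorem~\ref{ex} come from non-Riemannian foliations, so we
do not settle that question.

\end{document}
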